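# Lefschetz Lie Algebras and Positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga and Lunts deduced from the Hodge–Riemann relations that the Lefschetz triples of a complex projective manifold generate a semisimple Lie algebra. We prove a converse over $\overline{\mathbb F}_p$: semisimplicity for pairs of ample classes is equivalent to the standard conjecture of Hodge type for motivated classes. We then show that this semisimplicity implies Deligne's weight-monodromy conjecture in mixed characteristic and the semisimplicity of Frobenius. No conjecture on the existence of algebraic cycles is assumed.

## Introduction

Let $X_K$ be a smooth projective variety over a finite extension $K$ of $\mathbb Q_p$, and let $l\ne p$ be a prime. The group $H^i(X_{\overline K},\mathbb Q_l)$ has a filtration $W$ by Frobenius weights, and the action of inertia defines a nilpotent operator $N$ on it. Deligne [4] predicted the following.

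**0.1. Conjecture.** For all $i$ and all $r\ge0$, the map $N^r:\mathrm{Gr}^W_{i+r}H^i\to\mathrm{Gr}^W_{i-r}H^i(-r)$ is bijective.

This is known for surfaces [17], [3], for $p$-adically uniformized varieties [8], and for complete intersections in toric or abelian varieties [20], [23]. Recent work treats hyper-Kähler varieties [7] and degenerations whose log special fiber lifts [14].

For arbitrary varieties, M. Saito [18] reduced (0.1) to the nondegeneracy of certain pairings on the strata of a semistable model. He deduced this nondegeneracy from the standard conjectures, which assert both the existence of algebraic cycles and an inequality. We show that both can be replaced by one statement of linear algebra over $\mathbb Q_l$.

From now on, a *variety* is a connected smooth projective variety over $k=\overline{\mathbb F}_p$, unless otherwise stated. By the hard Lefschetz theorem [5], an ample class $L$ on a variety $X$ belongs to an $\mathfrak{sl}_2$-triple $(L,h,\Lambda_L)$ acting on $H^*(X)=H^*(X,\mathbb Q_l)$.

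**0.2. Conjecture.** For any two ample classes $L,L'$ on $X$, the Lie subalgebra of $\mathrm{End}\,H^*(X)$ generated by $L,L',\Lambda_L,\Lambda_{L'}$ is semisimple.

Over $\mathbb C$ this is a theorem of Looijenga and Lunts [12, (1.6)], proved by means of the Hodge–Riemann relations. Our first result reverses their implication.

Let $P^j(X)$ be the primitive part of $H^j(X)$, where $j\le n=\dim X$. Its *canonical pairing* is $\int L^{n-j}xy$. The *motivated classes* of André [2] are obtained from the algebraic classes and the inverses of the hard Lefschetz isomorphisms by $\mathbb Q$-linear combinations, cup products, and inverse and direct images.

**0.3. Theorem.** *For fixed $p$ and $l$, the following assertions are equivalent.*

(a) *Conjecture (0.2) holds for every variety.*

(b) *For every polarized variety $X$ of even dimension $2m$ and every algebraic class $\alpha\in H^{2m}(X)$, the primitive component $\alpha_0$ of $\alpha$ is zero or satisfies $\int\alpha_0^2\neq0$.*

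(c) *The subfield of $\mathbb Q_l$ generated by the intersection numbers of motivated classes has an ordering such that*
$$(-1)^m\int L^{n-2m}x^2>0$$
*for every polarized variety $(X,L)$ and every nonzero motivated class $x\in P^{2m}(X)$.*

(d) *For every polarized variety $X$ and every map $\varphi:\bigoplus_sH^{i_s}(X_s)\to H^j(X)$ given by algebraic correspondences, the canonical pairing is nondegenerate on $P^j(X)\cap\mathrm{Im}\,\varphi$.*

Condition (d) is the hypothesis of [18, (0.2)], with the restriction and Gysin maps replaced by arbitrary correspondences. So nondegeneracy of this kind, required universally, is as strong as positivity.

**0.4. Theorem.** *Conjecture (0.2) implies Conjecture (0.1) for all smooth projective varieties over finite extensions of $\mathbb Q_p$.*

*If $X_K$ has a projective strictly semistable model, it is enough to assume (0.2) for the projective bundles over products of projective lines and connected strata of the geometric special fiber. It is also enough to assume (b) for these products.*

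**0.5. Theorem.** *Assume Conjecture (0.2).*

(i) *The standard conjecture of Hodge type holds for $l$-adic cohomology over every algebraically closed field of characteristic $p$.*

(ii) *An endomorphism $f$ of a variety $X$ with $f^*L=qL$, for an ample class $L$ and an integer $q\geq1$, acts semisimply on $H^*(X)$. In particular, Frobenius acts semisimply on the $l$-adic cohomology of every smooth projective variety over a finite field of characteristic $p$.*

The standard conjecture of Hodge type is known for abelian fourfolds [1]. For all abelian varieties it follows from [13] and the recent preprint [15].

We do not prove (0.1) or (0.2), and we obtain no new unconditional case of (0.1). What is proved is the equivalence (0.3) and the implications (0.4) and (0.5). The standard conjectures imply (b), so (0.4) recovers the deduction of (0.1) from them. It shows moreover that neither the conjecture of Lefschetz type nor the equality of homological and numerical equivalence is needed for that deduction.

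The proof has three steps.

1. From a counterexample to (b) we construct a projective bundle whose cohomology has a submodule without complement. This realizes geometrically the mechanism of an abstract example in [12, (1.1)].
2. We use Cramer's rule to write the inverse Lefschetz operators as ratios of algebraic classes. This replaces the conjecture of Lefschetz type. Such ratios are a case of O'Sullivan's fractional closure of a tensor category [16]; see also [19] for motivated classes in a Tannakian hull.
3. The theorem of Artin and Schreier turns anisotropy into positivity. The trace arguments that follow are those of Serre [21] and Kleiman [10].

Sect. 1 fixes the Hodge forms. Sect. 2 contains the construction with projective bundles. Sect. 3 treats fractional classes and the ordering. The three theorems are proved in Sect. 4.

## 1. Hodge Forms

We normalize the Hodge forms so that they are compatible with products.

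**1.1.** Fix an isomorphism $\mathbb Q_l(1)\simeq\mathbb Q_l$ and omit the Tate twists. An *algebraic class* is a $\mathbb Q$-linear combination of classes of subvarieties of the same codimension. A product of polarized varieties is polarized by $L\otimes1+1\otimes L'$.

Let $(X,L)$ have dimension $n$. Then $h=i-n$ on $H^i(X)$, and $\Lambda=\Lambda_L$ is the unique operator of degree $-2$ with $[L,\Lambda]=h$. Transposing this equation and using uniqueness, we see that $\Lambda$, like $L$, is self-adjoint for the Poincaré pairing.

Put $w=\exp(L)\exp(-\Lambda)\exp(L)$. For $x\in P^i(X)$, $a=n-i$ and $0\le j\le a$, we have
$$w(L^jx)=(-1)^j\frac{j!}{(a-j)!}\,L^{a-j}x .$$
The *Hodge form* on $H^i(X)$ is
$$(x,y)=(-1)^{i(i-1)/2}\int x\cdot wy .$$
It is nondegenerate and $(-1)^i$-symmetric. We declare distinct degrees to be orthogonal. The Lefschetz decomposition is orthogonal, and for $x,y\in P^i(X)$
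$$(L^jx,L^jy)=(-1)^{i(i-1)/2}\frac{j!}{(a-j)!}\int L^axy. \tag{1.1.1}$$
In particular, on $P^i(X)$ the Hodge form is a nonzero multiple of the canonical pairing, with a factor depending only on $n$ and $i$. Also, $(1,1)$ is a positive rational number.

**1.2. Lemma.** *On $X\times X'$ the Künneth decomposition is orthogonal, and*
$$(x\otimes x',y\otimes y')=(x,y)(x',y'). \tag{1.2.1}$$

*Proof.* The operator $w$ of the product is $w\otimes w'$, which gives the orthogonality. Let $x,y$ have degree $i$ and let $x',y'$ have degree $i'$. Moving $x'$ past $wy$ produces the sign $(-1)^{ii'}$. This sign cancels, since $\binom{i+i'}2=\binom i2+\binom{i'}2+ii'$. ∎

**1.3. Products of lines.** Let $T_\nu=(\mathbb P^1)^\nu$, each factor being polarized by the class of a point. By (1.2), the squarefree monomials in these point classes form an orthonormal basis of $H^*(T_\nu)$. So the algebraic classes give a rational structure on which the Hodge form is positive definite. The Lefschetz decomposition is defined over $\mathbb Q$.

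For $\nu\equiv a \pmod 2$, the dimension of $P^{\nu-a}(T_\nu)$ is $\binom\nu s-\binom\nu{s-1}$ with $s=(\nu-a)/2$. For fixed $a\geq0$ this tends to infinity with $\nu$.

We will use the fact that a positive definite rational quadratic form of rank at least $4$ represents every positive rational number [22, IV, §3].

## 2. Projective Bundles

In this section we pass from semisimplicity to the anisotropy of algebraic classes.

**2.1. Lemma.** *Let $\alpha\in H^{2m}(X)$ be algebraic, with $m\ge1$. There is a vector bundle $E$ of rank $r>m$ whose Chern classes in cohomology satisfy*
$$c_i(E)=0\quad(0<i<m),\qquad c_m(E)=c\,\alpha\quad\text{for some } c\in\mathbb Q^\times .$$

*Proof.* The Chern character identifies $K_0(X)_{\mathbb Q}$ with $\mathrm{CH}^*(X)_{\mathbb Q}$ [6, 15.2.16]. Hence there are vector bundles $E_1,E_2$ and an integer $d>0$ with $\mathrm{ch}(E_1)-\mathrm{ch}(E_2)=d\alpha$.

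Choose a line bundle $M$ such that $E_2^\vee\otimes M$ is globally generated. We get an exact sequence of vector bundles
$$0\to E_2\to M^{\oplus t}\to E_3\to0 .$$
Let $E$ be the direct sum of $(E_1\oplus E_3)\otimes M^{-1}$ and a trivial bundle of rank $m+1$. Then
$$\mathrm{ch}(E)=r+d\alpha\cdot\mathrm{ch}(M^{-1}).$$
Newton's identities give the assertion with $c=(-1)^{m-1}(m-1)!\,d$. ∎

**2.2. Proposition.** *Let $(X,L)$ have dimension $2m$. If (0.2) holds for the projective bundles over $X$, then (0.3)(b) holds for $(X,L)$.*

*Proof.* We may assume $m\ge1$. Suppose that $\alpha$ is algebraic, $\alpha_0\ne0$ and $\int\alpha_0^2=0$. We have $L\alpha_0=0$ and $\alpha-\alpha_0\in LH^{2m-2}(X)$. Since $X$ is connected, it follows that
$$\alpha\,\alpha_0=\alpha_0^2=0 . \tag{2.2.1}$$

Take $E$ as in (2.1), and write $c_i=c_i(E)$. Let $Y$ be the bundle of lines in $E$, and put $\xi=c_1(\mathcal O_Y(1))$. Then $\dim Y=2m+r-1$, and $H^*(Y)$ is free over $H^*(X)$ with basis $1,\xi,\dots,\xi^{r-1}$. We have the relation
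$$\xi^r+c\,\alpha\,\xi^{r-m}+\sum_{m<i\le r}c_i\,\xi^{r-i}=0 . \tag{2.2.2}$$
For a large integer $t$, the classes $L_1=\xi+tL$ and $L_2=\xi+(t+1)L$ are ample on $Y$. Let $\mathfrak g$ be the Lie algebra generated by their triples. It contains the degree operator of $Y$ and the multiplications by $L$ and by $\xi$.

Put
$$S=\bigoplus_{0\le j<r}\mathbb Q_l\,\alpha_0\xi^j\subset H^*(Y).$$
Then $LS=0$, so $L_1^j\alpha_0=L_2^j\alpha_0=\alpha_0\xi^j$ for all $j$. Multiply (2.2.2) by $\alpha_0$. The second term vanishes by (2.2.1), and the terms with $i>m$ vanish for degree reasons. Hence $\alpha_0\xi^r=0$.

Since $r=\dim Y-2m+1$, this says that $\alpha_0$ is primitive on $Y$ for both $L_1$ and $L_2$. For each of the two triples, $S$ is therefore the $\mathfrak{sl}_2$-submodule generated by $\alpha_0$. So $S$ is a $\mathfrak g$-submodule.

By (0.2) and Weyl's theorem, there is a $\mathfrak g$-linear retraction $\pi:H^*(Y)\to S$. It preserves degrees and commutes with $L$ and $\xi$. It kills $LH^*(Y)$ because $LS=0$. Consequently:

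- $\pi(\alpha)=\alpha_0$;
- $\pi(c_i)=0$ for $i>m$, since $H^{2i}(X)=LH^{2i-2}(X)$ by hard Lefschetz;
- $\pi(1)=0$, since $S$ begins in degree $2m>0$.

Applying $\pi$ to (2.2.2), we obtain $c\,\alpha_0\xi^{r-m}=0$. This contradicts $\alpha_0\ne0$, since $0\le r-m<r$. ∎

**2.3. Proposition.** *Assume (0.3)(b) for all those products $X\times T_\nu$ that have even dimension. Then $(\alpha,\alpha)\ne0$ for every nonzero algebraic class $\alpha$ on $X$, in any degree.*

*Proof.* Let $n=\dim X$ and $\alpha\in H^{2m}(X)$. Write the Lefschetz decomposition, keeping only the nonzero terms, as
$$\alpha=\sum_j L^jx_j,\qquad x_j\in P^{2m-2j}(X).$$
Put $a_j=n-2m+2j$, so that $0\le j\le a_j\le n$. Take $\nu\equiv n\pmod 2$ large. By (1.3), there are algebraic classes $y_j\in P^{\nu-a_j}(T_\nu)$ with
$$(L^{a_j-j}y_j,\,L^{a_j-j}y_j)=a_j+1 . \tag{2.3.1}$$
All the classes $L^{a_j-j}y_j$ have degree $\nu+n-2m$. Thus
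$$\beta=\alpha\otimes\sum_jL^{a_j-j}y_j$$
is an algebraic class of middle degree on $X\times T_\nu$. Its primitive component $\beta_0$ is its projection to the $\mathfrak{sl}_2$-invariants.

The classes $x_j$ and $y_j$ generate irreducible $\mathfrak{sl}_2$-modules of dimension $a_j+1$. So the terms of $\beta$ involving $x_j$ and $y_{j'}$ with $j\ne j'$ contribute nothing to $\beta_0$. For the other terms, put
$$z_{j,s}=(-1)^sL^sx_j\otimes L^{a_j-s}y_j\quad(0\le s\le a_j),\qquad z_j=\sum_s z_{j,s}.$$
The class $z_j$ is killed by $L\otimes1+1\otimes L$, and each difference $z_{j,s}-z_{j,s+1}$ lies in the image of this operator. Therefore
$$\beta_0=\sum_j\frac{(-1)^j}{a_j+1}\,z_j .$$
The $z_j$ are nonzero and involve distinct isotypic parts of $H^*(X)$. So they are linearly independent and mutually orthogonal. In particular $\beta_0\ne0$.

For fixed $j$, the $z_{j,s}$ are mutually orthogonal. By (1.1.1) and (1.2.1), the number $(z_{j,s},z_{j,s})$ does not depend on $s$. Taking $s=j$ and using (2.3.1), we find
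$$(z_j,z_j)=(a_j+1)^2\,(L^jx_j,L^jx_j).$$
Hence $(\alpha,\alpha)=(\beta_0,\beta_0)=\pm\int\beta_0^2$, which is nonzero by hypothesis. ∎

## 3. Fractional Classes

We enlarge the algebraic classes so that the inverse Lefschetz operators become available while anisotropy is retained. Throughout, $\mathcal V$ is a class of varieties that contains the point and $\mathbb P^1$ and is stable under products. All varieties in this section belong to $\mathcal V$.

**3.1.** We call $x\in H^{2m}(X)$ *fractional* if there are a variety $Z$ and a nonzero algebraic class $\delta$ on $Z$ such that $x\otimes\delta$ is algebraic on $X\times Z$. We call $\delta$ a *denominator* of $x$.

Two fractional classes with denominators $\delta,\delta'$ have the common denominator $\delta\otimes\delta'$. It follows that fractional classes are stable under sums, cup products, external products, and inverse and direct images.

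The fractional classes on the point form a subring $F\subset\mathbb Q_l$. It is a field: if $c\ne0$ has denominator $\delta$, then $c^{-1}$ has denominator $c\delta$.

A linear map $u:H^i(X)\to H^j(Y)$ with $i\equiv j\pmod2$ corresponds to a class in
$$H^{2\dim X-i}(X)\otimes H^j(Y)\subset H^*(X\times Y).$$
We call $u$ algebraic, or fractional, if this class is so. Both notions are stable under composition, transposition and tensor product. A fractional map sends fractional classes to fractional classes. The trace of a fractional endomorphism lies in $F$, since up to sign it is an intersection number with the diagonal.

By Katz and Messing [9], the Künneth projectors of a variety over $k$ are algebraic. So the restriction of an algebraic correspondence to one degree is an algebraic map. A permutation of the factors of $H^{i_1}(X_1)\otimes\dots\otimes H^{i_b}(X_b)$, taken without Koszul signs, is also algebraic. Indeed, up to sign it is induced by the corresponding permutation of the varieties.

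**3.2. Lemma.** *The inverse of an algebraic bijection $u:H^i(X)\to H^j(Y)$ is fractional.*

*Proof.* Put $V=H^i(X)$, $V'=H^j(Y)$ and $b=\dim V$. We may assume $b>0$. Let $e$ be the antisymmetrizer on $V^{\otimes b}$. Then $D=u^{\otimes b}\circ e$ is a nonzero algebraic map.

Number the factors of $V\otimes V^{\otimes b}$ from $0$ to $b$, and let $\sigma_s$ exchange the factors $0$ and $s$. The vanishing of $\bigwedge^{b+1}V$ gives
$$1\otimes e=\sum_{s=1}^b\sigma_s\circ(1\otimes e).$$
Compose on the left with $1\otimes u^{\otimes b}$ and on the right with $u^{-1}\otimes1$. We get an equality of maps $V'\otimes V^{\otimes b}\to V\otimes V'^{\otimes b}$:
$$u^{-1}\otimes D=\sum_{s=1}^b(1\otimes u^{\otimes b})\circ\sigma_s\circ(u^{-1}\otimes1)\circ(1\otimes e). \tag{3.2.1}$$
In the $s$-th term, the factor to which $u^{-1}$ is applied is moved to position $s$, where $u$ cancels $u^{-1}$. What remains is the composite of $1\otimes e$, an exchange of two factors, and $u$ on the other $b-1$ factors. This composite is algebraic. So the class of $D$ is a denominator of $u^{-1}$. ∎

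**3.3. Corollary.** *The Lefschetz projectors and the operators $\Lambda$, $w$, $w^{-1}$ are fractional in each degree. The Hodge form takes values in $F$ on fractional classes. If $\mathcal V$ consists of all varieties, every motivated class is fractional.*

*Proof.* By (3.2), the inverse $\theta_i$ of $L^{n-i}:H^i(X)\to H^{2n-i}(X)$ is fractional. For $x\in H^i(X)$ with $i\le n$, the class
$$x-L\,\theta_{i-2}L^{n-i+1}x$$
is the primitive component of $x$. For $i>n$ we have $x=L^{i-n}\theta_{2n-i}x$. By induction on the degree, the maps $x\mapsto x_j$ in the Lefschetz decomposition $x=\sum L^jx_j$ are fractional. The operators in question are rational linear combinations of these maps composed with powers of $L$. The other assertions follow from (3.1). ∎

So far no hypothesis has been used. **In (3.4)–(3.7) we assume (0.3)(b) for the members of $\mathcal V$.**

**3.4. Proposition.** *The field $F$ has an ordering such that $(x,x)>0$ for every nonzero fractional class $x$ on every polarized member of $\mathcal V$.*

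*Proof.* Let $\Sigma\subset F$ be the set of all these numbers $(x,x)$. If $\delta$ is a denominator of $x$, then
$$(x,x)(\delta,\delta)=(x\otimes\delta,x\otimes\delta)\ne0$$
by (1.2.1) and (2.3). So $0\notin\Sigma$. The set $\Sigma$ is stable under products by (1.2.1). Taking $X$ to be a point shows that it contains the nonzero squares of $F$.

We show that $\Sigma$ is stable under sums. Let $x,x'$ be nonzero fractional classes on $X,X'$. For $\nu$ large, choose two disjoint sets of four monomials in the basis (1.3) of $H^*(T_\nu)$. Take the monomials of the first set in one degree $d$ and those of the second in one degree $d'$, where $\deg x+d=\deg x'+d'$. By (1.3), these sets have rational linear combinations $\tau$ and $\tau'$ with
$$(\tau,\tau)=(1,1)_{X'}^{-1},\qquad(\tau',\tau')=(1,1)_X^{-1}.$$
The class
$$x\otimes1\otimes\tau+1\otimes x'\otimes\tau'$$
on $X\times X'\times T_\nu$ is fractional and nonzero. Since $(\tau,\tau')=0$, its Hodge norm is $(x,x)+(x',x')$.

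Since $1\in\Sigma$ and $0\notin\Sigma$, we now have $-1\notin\Sigma$. Thus $\Sigma\cup\{0\}$ contains the squares, is stable under sums and products, and does not contain $-1$. By the theorem of Artin and Schreier [11, §1], any such subset of a field consists of nonnegative elements for some ordering. ∎

Fractional classes that are linearly independent over $F$ now have a nonzero Gram determinant. They are therefore independent over $\mathbb Q_l$. So the fractional classes in each $H^{2m}(X)$ form a finite-dimensional $F$-vector space.

**3.5. Adjoints.** Consider finite orthogonal sums $V=\bigoplus_sH^{i_s}(X_s)$, with each $X_s$ polarized. A map between two such sums is called fractional if its components between degrees of equal parity are fractional and its other components vanish.

Define the adjoint by $(\varphi x,y)=(x,\varphi^\dagger y)$. Then $\varphi^{\dagger\dagger}=\varphi$. Up to sign, each component of $\varphi^\dagger$ is a transpose composed with $w$ and $w^{-1}$. So $\varphi^\dagger$ is fractional if $\varphi$ is.

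**3.6. Lemma.** *Let $\varphi:V\to V'$ be fractional.*

(i) *If $\varphi\ne0$, then $\mathrm{Tr}(\varphi^\dagger\varphi)>0$ in $F$.*

(ii) *If $V=V'$ and $\varphi$ commutes with $\varphi^\dagger$, then $\varphi$ is semisimple.*

*Proof.* (i) The trace is the sum of the corresponding traces for the components of $\varphi$. So we may assume $\varphi:H^i(X)\to H^j(Y)$ with $i\equiv j\pmod 2$. Write
$$\varphi(x)=\sum_s(u_s,x)\,v_s,\qquad t=\sum_su_s\otimes v_s\in H^i(X)\otimes H^j(Y).$$
Up to sign, $t$ is the image of the class of $\varphi$ under $w\otimes1$. Hence $t$ is fractional and nonzero. We have $\varphi^\dagger(y)=(-1)^i\sum_s(v_s,y)\,u_s$, and therefore
$$\mathrm{Tr}(\varphi^\dagger\varphi)=\sum_{s,s'}(u_s,u_{s'})(v_s,v_{s'})=(t,t)>0$$
by (1.2.1) and (3.4).

(ii) The traces of the powers of $\varphi$ lie in $F$, so its characteristic polynomial has coefficients in $F$. Hence its nilpotent part $\eta$ belongs to $F[\varphi]$, and $\eta^\dagger$ belongs to $F[\varphi^\dagger]$. These two operators commute, so $\eta^\dagger\eta$ is nilpotent. By (i), $\eta=0$. ∎

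Call a subspace of $V$ *split* if it is the image of a fractional idempotent $e$ with $e^\dagger=e$. The Hodge form is nondegenerate on a split subspace, and the orthogonal complement $\mathrm{Im}(1-e)$ is split as well.

**3.7. Proposition.** *Kernels and images of fractional maps are split. An intersection of two split subspaces is split.*

*Proof.* Let $\varphi$ be fractional and put $\psi=\varphi^\dagger\varphi$. Then $\psi^\dagger=\psi$, so $\psi$ is semisimple by (3.6)(ii). The projector $e$ onto $\mathrm{Ker}\,\psi$ along $\mathrm{Im}\,\psi$ lies in $F[\psi]$. It is thus fractional and self-adjoint. Since
$$(\varphi e)^\dagger(\varphi e)=e\psi e=0,$$
we get $\varphi e=0$ by (3.6)(i). So $\mathrm{Ker}\,\varphi=\mathrm{Ker}\,\psi=\mathrm{Im}\,e$ is split.

It follows that $\mathrm{Im}\,\varphi=(\mathrm{Ker}\,\varphi^\dagger)^\perp$ is split. Finally, $\mathrm{Im}\,e\cap\mathrm{Im}\,e'$ is the kernel of $(1-e,1-e'):V\to V\oplus V$. ∎

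## 4. Monodromy Filtration and Frobenius Action

We now combine the results of Sects. 2 and 3.

**4.1. Proof of (0.3).** Let $\mathcal V$ be the class of all varieties.

The implication (a)$\Rightarrow$(b) is (2.2). The implication (b)$\Rightarrow$(c) follows from (3.3), (3.4) and (1.1.1). Conversely, (c) implies (b), because $\alpha_0=\alpha-L\,\theta_{2m-2}L\alpha$ is motivated.

Assume (b). The primitive part is the kernel of an algebraic map, so $P^j(X)\cap\mathrm{Im}\,\varphi$ is split by (3.7). This gives (d). Conversely, apply (d) to
$$\varphi:H^0(\mathrm{pt})\oplus H^{2m-2}(X)\to H^{2m}(X),\qquad(c,y)\mapsto c\alpha+Ly .$$
Here $P^{2m}(X)\cap\mathrm{Im}\,\varphi=\mathbb Q_l\,\alpha_0$, and (b) follows.

It remains to prove (b)$\Rightarrow$(a). Let $R\subset\mathrm{End}\,H^*(X)$ be the associative $F$-algebra generated by $L,L',\Lambda_L,\Lambda_{L'}$. Its elements are fractional by (3.3), so $R$ is finite-dimensional over $F$.

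Use the Hodge form of $L$. The operators $w^{\pm1}$ belong to $R$. Each of the four generators $u$ has degree $\pm2$ and is self-adjoint for the Poincaré pairing. The sign $(-1)^{i(i-1)/2}$ changes when $i$ changes by $2$, so
$$u^\dagger=-w^{-1}uw\in R .$$
Thus $R$ is stable under $\dagger$. If $\varphi$ lies in the radical of $R$, then $\varphi^\dagger\varphi$ is nilpotent, and $\varphi=0$ by (3.6)(i).

So $R$ is semisimple. Since $F$ has characteristic zero, $R\otimes_F\mathbb Q_l$ is semisimple too. Hence $H^*(X)$ is a faithful semisimple module over the Lie algebra in (0.2), and this Lie algebra is reductive. It is also perfect, being generated by images of $\mathfrak{sl}_2$. It is therefore semisimple. ∎

**4.2. Saito's criterion.** Let $\mathcal X$ be projective and strictly semistable over $\mathcal O_K$, and fix a relatively ample class. Let $Y^{(i)}$ be the disjoint union of the $i$-fold intersections of components of the geometric special fiber. The connected components of the $Y^{(i)}$ are the *connected strata* of (0.4). The differential of the weight spectral sequence [17] is built from the alternating sums of restriction maps and of Gysin maps:
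$$\rho:H^j(Y^{(i-1)})\to H^j(Y^{(i)}),\qquad\gamma:H^{j-2}(Y^{(i+1)})\to H^j(Y^{(i)}),$$
where $Y^{(0)}=\emptyset$. We use the following theorem of M. Saito [18, (0.2)].

*If the canonical pairing is nondegenerate on $P^j(Y^{(i)})\cap\mathrm{Im}\,\rho$ and on $P^j(Y^{(i)})\cap\mathrm{Im}\,\gamma$ for all $i$ and $j$, then (0.1) holds for $\mathcal X_K$.*

**4.3. Proof of (0.4).** Suppose first that $X_K$ has a model as in (4.2). Let $\mathcal V$ consist of the finite products of projective lines and connected strata. By (2.2), the hypothesis on projective bundles implies (0.3)(b) for $\mathcal V$. So (3.7) applies.

The maps $\rho$ and $\gamma$ are algebraic, and the primitive parts are kernels of algebraic maps. Hence the two intersections in (4.2) are split. All components of $Y^{(i)}$ have the same dimension, so on $P^j(Y^{(i)})$ the Hodge form is a nonzero multiple of the canonical pairing. The criterion (4.2) now gives (0.1).

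In general, (0.1) is unaffected by finite extensions of $K$, so we may assume $X_K$ geometrically connected. By de Jong [3, 6.5], after a further finite extension there is a surjective generically finite morphism $X'_K\to X_K$ such that $X'_K$ has a projective strictly semistable model. Inverse and direct image make $H^i(X_{\overline K},\mathbb Q_l)$ a direct summand of the Galois representation $H^i(X'_{\overline K},\mathbb Q_l)$. Assertion (0.1) passes to direct summands. ∎

**4.4. Proof of (0.5).** (i) Let $x\ne0$ be a primitive algebraic class of degree $2m$ on a variety over $k$. The number $(-1)^m\int L^{n-2m}x^2$ is rational, and it is positive for the ordering in (0.3)(c). Since $\mathbb Q$ has only one ordering, it is positive in the usual sense.

Over a larger algebraically closed field of characteristic $p$, spread out the variety, the polarization and the cycle over a finitely generated $k$-algebra. Then specialize at a general closed point. Smooth and proper base change identifies the cohomology rings compatibly with cycle classes, so the assertion reduces to the case of $k$.

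(ii) The map $\varphi=f^*$ on $H^i(X)$ is algebraic, and $f$ has degree $q^n$. Since $f^*L=qL$, the map $f^*$ preserves the primitive parts and multiplies the canonical pairing on $P^j(X)$ by $q^j$. By (1.1.1),
$$(\varphi x,\varphi y)=q^i(x,y)\qquad\text{for }x,y\in H^i(X).$$
Thus $\varphi^\dagger=q^i\varphi^{-1}$ commutes with $\varphi$, and (3.6)(ii) applies. For a variety over $\mathbb F_q$, take $f$ to be the Frobenius endomorphism and $L$ an ample class defined over $\mathbb F_q$. If the variety is not geometrically connected, first replace Frobenius by a power, which does not affect semisimplicity. ∎

**4.5. Remarks.** (i) Under the standard conjecture of Lefschetz type, the class $\alpha_0$ in (0.3)(b) is algebraic [10]. The conjecture of Hodge type then implies (b). Together with (0.5), this shows that the two standard conjectures over $k$, taken together, are equivalent to the conjecture of Lefschetz type together with (0.2).

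(ii) For the conjecture of Hodge type on a single variety $X$, it is enough to know (0.2) for the projective bundles over the $X\times T_\nu$. Indeed, suppose that a primitive algebraic class $x\ne0$ has $(x,x)\le0$. As in the proof of (3.4), we can choose $\tau\neq0$ and $\tau'$ so that the nonzero algebraic class $x\otimes\tau+1\otimes\tau'$ has Hodge norm zero. This contradicts (2.2) and (2.3).
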